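# Exact norms and distances in the Baire-1/4 hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenthal characterized the class $B_{1/4}(K)$ by the boundedness of the $\omega$-th oscillation, and Farmaki and Louveau computed its norm for real functions. We extend both results to all the transfinite analogues $V_\xi$ of $B_{1/4}$, on any metric space and with values in any Banach space: the norm of $V_\xi$ is exactly $\|\,|f|+\widetilde{\operatorname{osc}}_{\omega^\xi}f\|_\infty$. We also show that a real or complex Baire-1/4 function is a uniform limit of simple functions whose $D$-norms do not exceed its $B_{1/4}$-norm. Finally, the uniform distance from a bounded real function $f$ to the ball of radius $\lambda$ in $D(K)$ is shown to be $\sup_n(\|\,|f|+\operatorname{osc}_nf\|_\infty-\lambda)/(2n+1)$. For complex functions this formula fails, and a square-root estimate of optimal order takes its place.

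**Table of Contents**

Introduction
1. Preliminaries
2. Approximation of Baire-1/4 functions
3. The transfinite classes
4. The distance to a ball of $D$

References

## Introduction.

Throughout, $K$ is a non-empty metric space and $X$ is a real or complex Banach space with norm $|\cdot|$. All functions from $K$ to $X$ are assumed bounded. For such a function $f$, put
$$\|f\|_D=\inf\Big\{\Big\|\sum_j|\varphi_j|\Big\|_\infty:\ \varphi_j:K\to X\text{ continuous},\ f=\sum_j\varphi_j\text{ pointwise}\Big\},$$
with $\inf\emptyset=\infty$, and let $D=D(K,X)$ be the space where this is finite. For $X=\mathbb R$, its members are the differences of bounded semi-continuous functions.

**Definition.** Put $\|f\|_{(0)}=\|f\|_\infty$. For a countable ordinal $\xi$, put
$$\|f\|_{(\xi+1)}=\inf\Big\{\sup_n\|g_n\|_D:\ g_n\in D,\ \|f-g_n\|_{(\xi)}\to0\Big\},\tag{1}$$
and for limit $\xi$ put $\|f\|_{(\xi)}=\sup_{\zeta<\xi}\|f\|_{(\zeta)}$. Let $V_\xi=\{f:\|f\|_{(\xi)}<\infty\}$.

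Thus $V_1$ is the space $B_{1/4}$ of Haydon, Odell and Rosenthal [HOR]. In [HOR, Remark 1.2], the spaces $V_1,V_2,\dots$ appear as $B_{1/4},B_{1/16},\dots$, and the closures of $D$ in $V_0,V_1,\dots$ appear as $B_{1/2},B_{1/8},\dots$. The transfinite continuation is due to Farmaki [F1]. These authors treat real functions on compact $K$.

We describe these spaces by Rosenthal's transfinite oscillations [R1], a variant of invariants of Kechris and Louveau [KL]. Upper limits as $y\to x$ always allow $y=x$. For an extended real function $F$ on $K$, write
$$UF(x)=\limsup_{y\to x}F(y),\qquad T_fF(x)=\limsup_{y\to x}\big(|f(y)-f(x)|+F(y)\big).$$

**Definition.** Put $\operatorname{osc}_0f=0$ and $\operatorname{osc}_{\beta+1}f=UT_f\operatorname{osc}_\beta f$. For limit $\alpha$, put $\widetilde{\operatorname{osc}}_\alpha f=\sup_{\beta<\alpha}\operatorname{osc}_\beta f$ and $\operatorname{osc}_\alpha f=U\widetilde{\operatorname{osc}}_\alpha f$. Finally, let
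$$N_\beta(f)=\big\|\,|f|+\operatorname{osc}_\beta f\,\big\|_\infty .$$

Our starting point is Theorem 2 of [R2], in the form given there as Theorem 4.3. It says that for scalar $f$, three conditions are equivalent: $f\in B_{1/4}$; $\operatorname{osc}_\omega f$ is bounded; and $f$ is a uniform limit of a $D$-bounded sequence of simple (that is, finitely valued) functions. For real $f$ it also gives
$$\tfrac12\big(\|f\|_\infty+\|\operatorname{osc}_\omega f\|_\infty\big)\le\|f\|_{(1)}\le\|f\|_\infty+3\|\operatorname{osc}_\omega f\|_\infty .\tag{2}$$
Farmaki and Louveau (see [FL], [F3]) sharpened (2), again for real $f$, to
$$\|f\|_{(1)}=\big\|\,|f|+\widetilde{\operatorname{osc}}_\omega f\,\big\|_\infty .\tag{3}$$
At higher levels, Farmaki [F2] proved that members of $V_\xi$ have bounded $\omega^\xi$-th oscillation, and obtained the converse for $\xi=1$. (Her results are phrased in terms of the rank $r_{ND}$ of [KL].) Our main result gives the converse and the exact norm for every $\xi$ and every $X$.

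**Theorem 1.** *Let $1\le\xi<\omega_1$ and $f:K\to X$. Then*
$$\|f\|_{(\xi)}=\big\|\,|f|+\widetilde{\operatorname{osc}}_{\omega^\xi}f\,\big\|_\infty .$$
*In particular, $f\in V_\xi$ if and only if $\operatorname{osc}_{\omega^\xi}f$ is bounded. Moreover, the infimum in (1) is attained whenever it is finite.*

The proof also identifies $B_{1/8}$ and the other intermediate classes.

**Corollary 2.**

(a) *For $0\le\xi<\omega_1$, $f$ lies in the closure of $D$ in $V_\xi$ if and only if $\frac1k\|\operatorname{osc}_{\omega^\xi k}f\|_\infty\to0$ as $k\to\infty$.*

(b) *$D=\bigcap_{\xi<\omega_1}V_\xi$, and $\|f\|_D=\sup_{\xi<\omega_1}\|f\|_{(\xi)}$.*

For real functions on compact $K$, the first assertion of (b) is in [F1].

In the remark following [R2, Theorem 4.3], Rosenthal considers it unlikely that simple approximants can be found with $D$-norms at most the right side of (3). We show that they can, even for complex functions. If $h$ is defined on $O\subset K$, then $h\chi_O$ denotes its extension by zero.

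**Theorem 3.** *Let $f\in V_1$ and $\lambda=\|f\|_{(1)}$.*

(a) *For each $m\ge1$ there are open sets $O_1\supset\dots\supset O_m$ and continuous $h_j:O_j\to X$ with $|h_j|\le\lambda/m$, such that $\|f-\sum_{j=1}^mh_j\chi_{O_j}\|_\infty\le\lambda/m$.*

(b) *If $f(K)$ is totally bounded, in particular if $f$ is scalar, then $f$ is a uniform limit of simple functions of $D$-norm at most $\lambda$.*

Our last result concerns arbitrary bounded functions. For $\lambda>0$ put
$$d(f,\lambda)=\inf\{\|f-g\|_\infty:\|g\|_D\le\lambda\},\qquad e(f,\lambda)=\sup_{0\le n<\omega}\frac{N_n(f)-\lambda}{2n+1}.$$
Letting $n\to\infty$ shows that $e(f,\lambda)\ge0$. Identity (3) says that, for real $f$, these two quantities vanish together. In fact they are equal.

**Theorem 4.**

(a) *If $X=\mathbb R$, then $d(f,\lambda)=e(f,\lambda)$.*

(b) *For every $X$,*
$$e(f,\lambda)\le d(f,\lambda)\le\sqrt{2\lambda\,e(f,\lambda)}+3e(f,\lambda).$$

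(c) *There are simple complex functions $f$ on countable compact metric spaces with $e(f,1)$ positive and arbitrarily small, and with $d(f,1)\ge\frac15\sqrt{2e(f,1)}$.*

When $\dim X<\infty$, Theorem 3(b) shows that $d(f,\lambda)$ is unchanged if only simple $g$ are allowed.

*Remark.* Theorem 4 is modelled on results about functions of bounded variation on an interval. There, the least variation of a uniform approximant is given by Łochowski's truncated variation, exactly for real functions [GL] and up to constants in Banach spaces [L]. We borrow from that theory the idea of charging a fixed price for each jump. Transfinite oscillations have also been related to sequences of continuous functions and to spreading models; see [F3] and [AK]. A sequel on the transfinite classes is announced in [R2]. I have seen neither that manuscript nor [FL], and the comparisons above are with the published work.

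The paper is arranged as follows. Section 1 sets up a calculus of majorants for the oscillations and computes the $D$-norm for every $X$. Section 2 contains a finite approximation scheme and the proof of Theorem 3. Section 3 proves Theorem 1 and Corollary 2. The main point there is to lose no constant at successor steps, since such losses would accumulate at limit ordinals. Section 4, which does not depend on Section 3, proves Theorem 4.

## §1. Preliminaries.

Let $\rho$ denote the metric of $K$. We use two classical facts about metric spaces (see [R2, 1.15 and 1.18]). Every open cover $(W_i)$ admits a locally finite continuous partition of unity $(p_i)$ with $p_i=0$ off $W_i$. Also, by Baire's theorem, every non-negative real lower semi-continuous function is the sum of a series of non-negative continuous functions.

The operator $T_f$ is monotone and commutes with the addition of constants. Moreover $F\le UF\le T_fF$, and
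$$T_{f+g}(F+G)\le T_fF+T_gG,\qquad T_{tf}(|t|F)=|t|\,T_fF\quad(t\ne0).\tag{1}$$

**Definition.** A *ladder* for $f$ is a uniformly bounded family $(F_\beta)_{\beta<\alpha}$ of non-negative upper semi-continuous functions such that $T_fF_\beta\le F_\gamma$ whenever $\beta<\gamma<\alpha$. A *control* for $f$ is a bounded function $C\ge0$ with $T_fC\le C$.

Ladders are non-decreasing, and controls are upper semi-continuous. Both notions are preserved by restriction to subsets of $K$.

**Proposition 1.1.**

(a) *If $(\operatorname{osc}_\beta f)_{\beta<\alpha}$ is uniformly bounded, it is a ladder for $f$. Every ladder for $f$ satisfies $\operatorname{osc}_\beta f\le F_\beta$. In particular, a control for $f$ dominates every $\operatorname{osc}_\beta f$.*

(b) *$\operatorname{osc}_\beta$ is subadditive and absolutely homogeneous, and $\operatorname{osc}_\beta(f|S)\le(\operatorname{osc}_\beta f)|S$ for $S\subset K$.*

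(c) *$\operatorname{osc}_{\beta+\gamma}f\le\|\operatorname{osc}_\beta f\|_\infty+\operatorname{osc}_\gamma f$.*

(d) *Let $(p_n)$ be a locally finite partition of unity, and let $f_n:K\to X$ and $F_n:K\to[0,\infty)$ be uniformly bounded. If $f=\sum p_nf_n$, then $T_f(\sum p_nF_n)\le\sum p_nT_{f_n}F_n$.*

*Proof.* The first assertion of (a) holds because the oscillations are non-decreasing and $T_f\operatorname{osc}_\beta f\le\operatorname{osc}_{\beta+1}f$. The second follows by induction: $UT_fF_\beta\le F_{\beta+1}$, and $U(\sup_{\beta<\gamma}F_\beta)\le F_\gamma$ for limit $\gamma$.

Part (b) follows by induction on $\beta$, using (1) and the fact that upper limits decrease on passing to a subset. Part (c) follows by induction on $\gamma$, since $T_f$, $U$ and suprema are monotone and commute with the addition of constants.

For (d), only finitely many $p_n$ are non-zero near a given $x$. Replacing each $p_n(y)$ by $p_n(x)$ therefore does not change the upper limit as $y\to x$. Now apply (1). ∎

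For real functions, the next result is essentially Rosenthal's formula for the $D$-norm [R2, Theorem 3.2]. For complex functions, [R2] obtains it up to a factor of 2.

**Proposition 1.2.** *For every $g:K\to X$,*
$$\|g\|_D=\inf\{\|\,|g|+C\|_\infty: C\text{ a control for }g\}=\sup_{\beta<\omega_1}N_\beta(g).$$

*Proof.* Suppose $g=\sum\varphi_j$ with the $\varphi_j$ continuous and $G=\sum|\varphi_j|\le\lambda$. Let $g_n$ and $G_n$ be the partial sums. Then
$$|g(y)-g(x)|\le (G-G_n)(y)+|g_n(y)-g_n(x)|+(G-G_n)(x).$$
Hence $T_g(\lambda-G)(x)\le\lambda+G(x)-2G_n(x)$. Letting $n\to\infty$, we see that $C=\lambda-G$ is a control, and clearly $|g|+C\le\lambda$.

Conversely, let $C$ be a control, let $\lambda>\|\,|g|+C\|_\infty$, and put $G=\lambda-C$. Starting from $g_0=0$ and $G_0=0$, we construct continuous $g_n:K\to X$ and $G_n:K\to\mathbb R$ with
$$|g-g_n|<G-G_n,\qquad |g_{n+1}-g_n|\le G_{n+1}-G_n.\tag{2}$$
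Given $g_n$, $G_n$ and $x\in K$, choose $r_x\in(G(x)-2^{-n},G(x))$ with $|g(x)-g_n(x)|<r_x-G_n(x)$. By continuity and the definition of a control, $x$ has an open neighborhood $W_x$ of diameter less than $2^{-n}$ such that, for $y\in W_x$,
$$|g(x)-g_n(y)|<r_x-G_n(y),\qquad |g(y)-g(x)|<G(y)-r_x.$$
Take a partition of unity $(p_x)$ for this cover, and put $g_{n+1}=\sum_x p_x\,g(x)$ and $G_{n+1}=\sum_x p_x\,r_x$. Averaging the last two inequalities completes the inductive step. Also
$$G(y)>G_{n+1}(y)\ge\inf\{G(x):\rho(x,y)<2^{-n}\}-2^{-n}.$$
Since $G$ is lower semi-continuous, $G_n\to G$ pointwise. By (2), $g_n\to g$ pointwise and $\sum|g_{n+1}-g_n|\le G\le\lambda$. This proves the first equality.

For the second, 1.1(a) shows that the supremum is at most the infimum. Suppose the supremum is finite, and put $C=\sup_{\beta<\omega_1}\operatorname{osc}_\beta g$. Given a sequence $y_n\to x$, there is a countable $\beta$ with $C(y_n)=\operatorname{osc}_\beta g(y_n)$ for all $n$. Thus
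$$\limsup_n\big(|g(y_n)-g(x)|+C(y_n)\big)\le\operatorname{osc}_{\beta+1}g(x)\le C(x).$$
So $C$ is a control, and $\|\,|g|+C\|_\infty=\sup_{\beta<\omega_1}N_\beta(g)$. ∎

For countable $\xi$, write
$$\nu_\xi(f)=\sup_{\beta<\omega^\xi}N_\beta(f).$$
Then $\nu_0=\|\cdot\|_\infty$, and Theorem 1 asserts that $\|\cdot\|_{(\xi)}=\nu_\xi$. Each $\nu_\xi$ is subadditive, absolutely homogeneous, and dominated by $\|\cdot\|_D$.

**Corollary 1.3.** *For all $f,g:K\to X$, $\xi<\omega_1$ and $0\le k<\omega$,*
$$N_{\omega^\xi k}(f)\le\|g\|_D+(2k+1)\,\nu_\xi(f-g).$$

*Proof.* Let $h=f-g$. We have $\|\operatorname{osc}_{\omega^\xi}h\|_\infty\le2\nu_\xi(h)$, the factor 2 being needed only for $\xi=0$. By 1.1(c), $N_{\omega^\xi k}(h)\le(2k+1)\nu_\xi(h)$. Now use 1.1(b) and 1.2. ∎

A long ladder can be averaged to give a shorter one whose members are uniformly close together.

**Lemma 1.4.** *Let $\alpha\ge1$ be an ordinal and $k\ge1$ an integer. Let $(F_\beta)_{\beta\le\alpha k}$ be a ladder for $f$, bounded by $M$. Then $f$ has a ladder $(E_\beta)_{\beta\le\alpha}$ with*
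$$F_0\le E_0\le F_{\alpha k},\qquad E_\alpha\le E_0+M/k.$$

*Proof.* Put $E_\beta=\frac1k\sum_{i=0}^{k-1}F_{\alpha i+\beta}$. This is a ladder by (1), and $E_\alpha-E_0=(F_{\alpha k}-F_0)/k$. ∎

## §2. Approximation of Baire-1/4 functions.

We approach $f$ by continuous corrections of bounded size, made on a decreasing sequence of open sets.

**Lemma 2.1.** *Let $F_0,\dots,F_m$ be a ladder for $f$, where $m\ge1$. Let $s>0$ and $R>\|\,|f|+F_m\|_\infty$. Define open sets by $O_0=K$ and*
$$O_j=\{x\in O_{j-1}:F_{m-j+1}(x)<R-js\}\qquad(1\le j\le m).$$
*There are continuous $h_j:O_j\to X$ with $|h_j|\le s$ such that $g=\sum_{j=1}^mh_j\chi_{O_j}$ has the following properties.*

(a) *$\|f-g\|_\infty\le\max\{s,R-ms\}$.*

(b) *$C=s\sum_{j=1}^m\chi_{K\setminus O_j}$ is a control for $g$, and $\|g\|_D\le ms$.*

*If $f(K)$ is totally bounded, so is the range of each $h_j$.*

*Proof.* Let $Z$ be the convex hull of $f(K)\cup\{0\}$, and put $g_0=0$. We construct continuous $g_j:O_j\to Z$ such that, on $O_j$,
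$$|f-g_j|+F_{m-j}<R-js,\qquad |g_j-g_{j-1}|<s\quad(\text{if }j\ge1).\tag{1}$$
For $j=0$ this holds by the choice of $R$.

Suppose $g_{j-1}$ is given, and let $x\in O_j$. Then $a=R-js-F_{m-j+1}(x)$ is positive, and $|f(x)-g_{j-1}(x)|<a+s$. So the point
$$c_x=\frac{s f(x)+a\,g_{j-1}(x)}{a+s}\in Z$$
satisfies $|c_x-g_{j-1}(x)|<s$ and $|f(x)-c_x|<a$. By the ladder property,
$$\limsup_{y\to x}\big(|f(y)-c_x|+F_{m-j}(y)\big)\le|f(x)-c_x|+F_{m-j+1}(x)<R-js.$$
Thus both inequalities in (1) hold on an open neighborhood $W_x\subset O_j$ of $x$, with the constant $c_x$ in place of $g_j$. Take a partition of unity $(p_x)$ on $O_j$ for this cover. By convexity, $g_j=\sum_x p_xc_x$ satisfies (1).

Put $h_j=g_j-g_{j-1}$ on $O_j$. On $O_{j-1}\setminus O_j$ we have $g=g_{j-1}$, and so
$$|f-g|<R-(j-1)s-F_{m-j+1}\le s.$$
On $O_m$ we have $|f-g|<R-ms$. This proves (a).

The function $C_j=s\chi_{K\setminus O_j}$ satisfies $|h_j\chi_{O_j}|+C_j\le s$. It is a control for $h_j\chi_{O_j}$: this follows from the last inequality at points outside $O_j$, and from continuity at points of $O_j$. Summing over $j$ and applying 1.2 gives (b).

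Finally, $h_j$ takes its values in $Z-Z$, which is totally bounded if $f(K)$ is. ∎

**Lemma 2.2.** *Let $O\subset K$ be open, and let $h:O\to X$ be continuous with totally bounded range and $|h|\le s$. Then $h\chi_O$ is a uniform limit of simple functions of $D$-norm at most $s$.*

*Proof.* Given $\delta>0$, choose $z_1,\dots,z_r\in h(O)$ so that the sets $\{|h-z_i|<\delta\}$ cover $O$. Let $p_1,\dots,p_r$ be a partition of unity on $O$ for this cover, extended by zero to $K$. For a positive integer $L$, put
$$u_i=\frac1L\sum_{l=1}^L\chi_{\{p_i>l/L\}},\qquad\psi=\sum_{i=1}^ru_iz_i .$$
Then $0\le p_i-u_i\le1/L$, so $\|\psi-h\chi_O\|_\infty\le\delta+rs/L$.

Each $u_i$ is simple and lower semi-continuous, so $u_i(y)\ge u_i(x)$ for all $y$ near $x$. Put $C=s(1-\sum u_i)\ge0$. For such $y$ we get $|\psi(y)-\psi(x)|\le C(x)-C(y)$. Hence $C$ is a control for $\psi$. Since $|\psi|+C\le s$, Proposition 1.2 gives $\|\psi\|_D\le s$. ∎

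*Proof of Theorem 3.* We may assume $\lambda>0$. Corollary 1.3, with $\xi=0$, gives $N_m(f)\le\lambda$ for all $m$. Apply Lemma 2.1 with $F_i=\operatorname{osc}_if$, $s=\lambda/m$ and $R=\lambda+s$. This proves (a). For (b), apply Lemma 2.2 to each of the $m$ summands, and let $m\to\infty$. ∎

*Remark.* For real $f$, part (b) can also be deduced from the Farmaki–Louveau identity. One writes an approximant as $u-v$, with $u,v\ge0$ lower semi-continuous, and rounds $u$ and $v$ down as in the proof of 2.2.

## §3. The transfinite classes.

To carry out an induction we need a statement stronger than Theorem 1, in which the control of the approximant is bounded below as well as above.

**Theorem 3.1.** *Let $\alpha=\omega^\xi$ with $1\le\xi<\omega_1$, and let $(F_\beta)_{\beta<\alpha}$ be a ladder for $f$. For every $\gamma<\alpha$ and $\delta>0$ there are $g:K\to X$ and a control $C$ for $g$ with*
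$$F_0\le C\le\sup_{\beta<\alpha}F_\beta+\delta,\qquad N_\gamma(f-g)\le\delta .$$

Before proving this, we derive the main result from it.

*Proof of Theorem 1.* We show by induction that $\|\cdot\|_{(\xi)}=\nu_\xi$ on all bounded functions. The case $\xi=0$ and the limit steps are immediate from the definitions. Assume the identity for $\xi$.

If $\nu_\xi(f-g_n)\to0$, then Corollary 1.3 gives $N_{\omega^\xi k}(f)\le\sup_n\|g_n\|_D$ for every $k$. Hence $\nu_{\xi+1}(f)\le\|f\|_{(\xi+1)}$.

Conversely, let $\lambda=\nu_{\xi+1}(f)<\infty$ and $\delta>0$. Apply Theorem 3.1 to the ladder $(\operatorname{osc}_\beta f)_{\beta<\omega^{\xi+1}}$, with $\gamma=\omega^\xi$. We obtain $g$ and $C$ with $\nu_\xi(f-g)\le\delta$ and $|g|+C\le\lambda+2\delta$. By 1.2, $\|g\|_D\le\lambda+2\delta$. Therefore $g'=\lambda g/(\lambda+2\delta)$ satisfies
$$\|g'\|_D\le\lambda,\qquad\nu_\xi(f-g')\le3\delta .$$
Letting $\delta\to0$ shows that $\|f\|_{(\xi+1)}\le\lambda$ and that the defining infimum is attained. ∎

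The next lemma is the main step toward Theorem 3.1. It combines approximants, each good at one level below $\alpha$, into a single approximant that is good at level $\alpha$. As in the proofs of [R2, Theorems 4.3 and 4.19], we cut $K$ into finitely many differences of closed sets. Here, on each piece, we use better and better approximants as we approach the higher pieces. This keeps the oscillations of the error on different pieces from adding up.

**Lemma 3.2.** *Suppose Theorem 3.1 holds for a given $\alpha=\omega^\xi$, where $1\le\xi<\omega_1$. Let $\theta,\eta>0$, and let $(E_\beta)_{\beta<\alpha}$ be a ladder for $f$ with $E_\beta\le E_0+\theta$ for all $\beta$. Then there are $g:K\to X$ and a control $C$ for $g$ such that*
$$E_0\le C\le(1+5\theta/\eta)E_0+2\theta,\qquad\|f-g\|_\infty\le\theta,\tag{1}$$
$$\|\operatorname{osc}_\alpha(f-g)\|_\infty\le2\eta+4\theta.\tag{2}$$

*Proof.* Write $E=E_0$, and choose ordinals $\gamma_0<\gamma_1<\cdots$ with supremum $\alpha$. By hypothesis there are functions $g_n$ with controls $C_n$ such that, with $h_n=f-g_n$,
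$$E\le C_n\le E+2\theta,\qquad N_{\gamma_n}(h_n)\le2^{-n}\theta\qquad(n\ge0).\tag{3}$$
For $j\ge0$ put
$$S_j=\{j\eta\le E<(j+1)\eta\},\qquad S_{<j}=\bigcup_{i<j}S_i,\qquad L_j=\{E\ge(j+1)\eta\}.$$
Each $L_j$ is closed. So $S_j\cup S_{<j}$ is open, and an upper limit at $x\in S_j$ can be estimated separately along $S_j$ and along $S_{<j}$.

For $y\in S_j$ let $t(y)=1/\rho(y,L_j)$, with $t(y)=0$ if $L_j=\emptyset$. Put
$$p_n=\max\{0,\,1-|t-n|\}\qquad(n\ge0).$$
On each $S_j$, the $p_n$ form a locally finite continuous partition of unity. If $x\in S_j$ and $y\in S_i$ with $i<j$, then $x\in L_i$, so $t(y)\ge1/\rho(x,y)$. Thus
$$p_n(y)=0\quad\text{whenever }x\in S_j,\ y\in S_{<j}\text{ and }\rho(x,y)\le\frac1{n+1}.\tag{4}$$

Define $g=\sum p_ng_n$ and $h=f-g=\sum p_nh_n$, and let
$$C=\sum_np_nC_n+5j\theta\quad\text{on }S_j .$$
Since $j\le E/\eta$ on $S_j$, (3) implies (1).

We check that $C$ is a control for $g$. Fix $x\in S_j$. Along $S_j$, the upper limit of $|g(y)-g(x)|+C(y)$ is at most $C(x)$, by 1.1(d) applied to the space $S_j$. For $y\in S_{<j}$ we have
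$$|g(y)-g(x)|+C(y)\le|f(y)-f(x)|+E(y)+4\theta+5(j-1)\theta .$$
Since $T_fE\le E_1\le E+\theta$, the upper limit along $S_{<j}$ is at most $E(x)+5j\theta\le C(x)$. So $T_gC\le C$.

It remains to prove (2). On $S_j$, the functions $E_\beta-j\eta$ are non-negative, so they form a ladder for $f|S_j$, bounded by $\eta+\theta$. Likewise, by the *lower* bound in (3), $C_n-j\eta$ is a control for $g_n|S_j$. It is bounded by $\eta+2\theta$. Hence 1.1(a) and (b) give
$$\operatorname{osc}_\beta(h_n|S_j)\le2\eta+3\theta\qquad(\beta<\alpha).$$
For $\beta<\alpha$ define
$$H_\beta=\sum_np_n\big[\operatorname{osc}_\beta(h_n|S_j)+\|h_n\|_\infty\big]\quad\text{on }S_j .$$
Then $|h|\le H_\beta\le2\eta+4\theta$. We claim that $(H_\beta)_{\beta<\alpha}$ is a ladder for $h$.

Fix $\beta<\gamma<\alpha$ and $x\in S_j$. Once $\gamma_n\ge\beta$, the bracket above is at most $2^{1-n}\theta$ on every piece, by (3) and 1.1(b). So (4) shows that
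$$H_\beta(y)\to0\ \text{ and }\ h(y)\to0\quad\text{as }y\to x\text{ along }S_{<j}.\tag{5}$$
The restriction $H_\beta|S_j$ is upper semi-continuous, being a locally finite sum of such functions. Together with (5), this shows that $H_\beta$ is upper semi-continuous at $x$.

Now consider the upper limit of $|h(y)-h(x)|+H_\beta(y)$ as $y\to x$. Along $S_j$ it is at most $H_\gamma(x)$, by 1.1(d). Along $S_{<j}$ it is at most $|h(x)|\le H_\gamma(x)$, by (5). This proves the claim.

By 1.1(a), $\operatorname{osc}_\beta h\le2\eta+4\theta$ for all $\beta<\alpha$. Since $\alpha$ is a limit ordinal, (2) follows. ∎

*Proof of Theorem 3.1.* We use induction on $\xi$. Let $M>0$ be a bound for the given ladder.

*The case $\xi=1$.* Here $\gamma$ is finite. Choose $\eta>0$ with $2(2\gamma+1)\eta\le\delta$. Next choose an integer $m$ with $m\eta>\|f\|_\infty+M$, and then an integer $k\ge1$ with $\theta=M/k\le\eta/m$.

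Lemma 1.4, applied to $F_0,\dots,F_k$, gives an upper semi-continuous $E$ with
$$F_0\le E\le F_k,\qquad T_fE\le E+\theta .$$
Thus $(E+i\theta)_{0\le i\le m}$ is a ladder for $f$. Apply Lemma 2.1 to it, with $s=\eta+\theta$ and $R=ms+\theta$. This is allowed because $|f|+E+m\theta\le ms<R$. The open sets of that lemma are then $O_j=\{E<(m-j)\eta\}$. Since $E<m\eta$, the resulting control is
$$C=s\big(\lfloor E/\eta\rfloor+1\big).$$
Hence
$$F_0\le E\le C\le E+\eta+m\theta\le F_k+\delta .$$
Also $\|f-g\|_\infty\le s\le2\eta$, so $N_\gamma(f-g)\le2(2\gamma+1)\eta\le\delta$.

*Limit $\xi$.* Choose $\zeta$ with $1\le\zeta<\xi$ and $\gamma<\omega^\zeta$, and apply the inductive hypothesis to $(F_\beta)_{\beta<\omega^\zeta}$.

*From $\xi$ to $\xi+1$.* Let $\alpha=\omega^\xi$, and let a ladder $(F_\beta)_{\beta<\alpha\omega}$ and $\gamma<\alpha\omega$ be given. Choose an integer $r\ge1$ with $\gamma\le\alpha r$, and put $\eta=\delta/(6r+1)$. Take $k$ so large that $\theta=M/k$ satisfies
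$$\theta\le\eta,\qquad 5\theta M/\eta+2\theta\le\delta .$$
Lemma 1.4 provides a ladder $(E_\beta)_{\beta\le\alpha}$ with $F_0\le E_0\le F_{\alpha k}$ and $E_\alpha\le E_0+\theta$. Let $g$ and $C$ be given by Lemma 3.2. By (1), $F_0\le C\le F_{\alpha k}+\delta$. By (1), (2) and 1.1(c),
$$N_\gamma(f-g)\le\theta+r(2\eta+4\theta)\le\delta.\qquad∎$$

*Proof of Corollary 2.* (a) Let $\alpha=\omega^\xi$. By Corollary 1.3,
$$\limsup_k\tfrac1k\|\operatorname{osc}_{\alpha k}f\|_\infty\le2\nu_\xi(f-g)\quad\text{for every }g\in D.$$
This proves necessity.

Conversely, suppose the condition holds, so that $\theta_k=(N_{\alpha k}(f)+1)/k\to0$. If $\xi=0$, apply Lemma 2.1 to $(\operatorname{osc}_if)_{i\le k}$ with $s=\theta_k$ and $R=k\theta_k$. This gives $g\in D$ with $\|f-g\|_\infty\le\theta_k$. If $\xi\ge1$, apply Lemma 1.4 to $(\operatorname{osc}_\beta f)_{\beta\le\alpha k}$, and then Lemma 3.2 with $\eta=\theta=\theta_k$. This gives $g\in D$ with $\nu_\xi(f-g)\le7\theta_k$.

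(b) The norm identity follows from Theorem 1 and Proposition 1.2. The first assertion follows from it, because a non-decreasing $\omega_1$-sequence of real numbers is bounded. ∎

## §4. The distance to a ball of $D$.

Fix $f$ and $\lambda>0$, and write $d=d(f,\lambda)$ and $e=e(f,\lambda)$. Corollary 1.3, with $\xi=0$, gives $e\le d$ for every $X$. So parts (a) and (b) of Theorem 4 require only upper estimates.

*Proof of Theorem 4(a).* Let $\varepsilon>e$, and put
$$F=\sup_{n\ge0}\,(\operatorname{osc}_nf-2n\varepsilon).$$
The term with $n=0$ vanishes. The $n$-th term is at most $\lambda+e-2n(\varepsilon-e)$, which is negative for large $n$. So $F\ge0$, and $F$ is the maximum of finitely many of the terms. Since $T_f$ commutes with finite maxima and $T_f\operatorname{osc}_nf\le\operatorname{osc}_{n+1}f$, we obtain the first of the inequalities
$$T_fF\le F+2\varepsilon,\qquad|f|+F\le\lambda+\varepsilon .\tag{1}$$
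The second follows from the definition of $e$.

Put $A=U(F+f)-\varepsilon$ and $B=U(F-f)-\varepsilon$. These functions are bounded and upper semi-continuous. Since $F\pm f\le U(F\pm f)\le T_fF\pm f$, (1) yields
$$|A-(F+f)|\le\varepsilon,\qquad|B-(F-f)|\le\varepsilon,\qquad A\le\lambda,\qquad B\le\lambda.\tag{2}$$
Thus $u=(\lambda-B)/2$ and $v=(\lambda-A)/2$ are non-negative and lower semi-continuous, and $|u-v-f|\le\varepsilon$.

The sum $u+v$ may exceed $\lambda$, so we truncate it. By Baire's theorem there are continuous $c_i\ge0$ with $u=\sum c_{2i-1}$ and $v=\sum c_{2i}$. Let $s_0=0$ and $s_i=c_1+\dots+c_i$, and put
$$c_i'=\min\{s_i,\lambda\}-\min\{s_{i-1},\lambda\},\qquad u'=\sum c'_{2i-1},\qquad v'=\sum c'_{2i}.$$
The $c_i'$ are continuous, $0\le c_i'\le c_i$, and $u'+v'=\min\{u+v,\lambda\}$. So $g=u'-v'$ satisfies $\|g\|_D\le\lambda$.

Where $u+v\le\lambda$, we have $g=u-v$, and so $|g-f|\le\varepsilon$. Elsewhere $u'+v'=\lambda$, so $g=\lambda-2v'=2u'-\lambda$. There, (2) and $F\ge0$ give
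$$f-\varepsilon\le A=\lambda-2v\le g\le2u-\lambda=-B\le f+\varepsilon .$$
Hence $d\le\varepsilon$ for every $\varepsilon>e$. ∎

**Corollary 4.1.** *For every bounded real $f$, the uniform distance from $f$ to $B_{1/2}$ equals $\lim_n\|\operatorname{osc}_nf\|_\infty/(2n)$.*

*Proof.* By 1.1(c) the sequence $\|\operatorname{osc}_nf\|_\infty$ is subadditive, so the limit $\ell$ exists. Then $N_n(f)/(2n+1)\to\ell$, and hence $e(f,\lambda)\to\ell$ as $\lambda\to\infty$. Now apply Theorem 4(a). ∎

*Proof of Theorem 4(b).* Apply Lemma 2.1 with $F_i=\operatorname{osc}_if$ and $s=\lambda/m$, and let $R$ decrease to $N_m(f)$. For every $m\ge1$ we get
$$d\le\max\{\lambda/m,\ N_m(f)-\lambda\}\le\max\{\lambda/m,\ (2m+1)e\}.$$
If $e=0$, let $m\to\infty$. Otherwise take $m=\lceil\sqrt{\lambda/(2e)}\,\rceil$. ∎

The example for part (c) is built from planar paths that turn slightly left or right at each step. The oscillations can be estimated by cutting corners. An approximant gains less, because its value at a corner must serve for both possible turns.

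*Proof of Theorem 4(c).* Fix an integer $q\ge1$. Put $\kappa=1/(4q-2)$, choose $\tau\in(0,\pi)$ with $\cos(\tau/2)=1-\kappa$, and let
$$\lambda=q(1-\kappa)+\kappa/2=q-\tfrac14 .$$
Note that $1-\cos\tau\le4\kappa$.

Let $K\subset\{0,1\}^{\mathbb N}$ be the countable compact space of subsets of $\mathbb N$ with at most $q$ elements. The sets having $A$ as an initial segment form a neighborhood of $A$. If $\#A<q$, then $A\cup\{a\}\to A$ as $a\to\infty$. For $A=\{a_1<\dots<a_r\}$ define
$$z_l(A)=\exp\Big(i\tau\sum_{j=1}^l(-1)^{a_j}\Big)\quad(0\le l\le r),\qquad f(A)=\sum_{l=1}^rz_l(A).$$
Then $f$ is simple and $f(\emptyset)=0$.

We first bound $e$ from above. The sum of two consecutive $z_l$ has modulus $2(1-\kappa)$. So the sum of $k$ consecutive ones has modulus at most $k(1-\kappa)+\kappa$. It follows that the upper semi-continuous function $E(A)=(q-\#A)(1-\kappa)$ satisfies
$$T_fE\le E+\kappa,\qquad|f|+E\le q(1-\kappa)+\kappa .$$
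By 1.1(a), $\operatorname{osc}_nf\le E+n\kappa$, so $N_n(f)\le\lambda+(2n+1)\kappa/2$. Therefore
$$e\le\kappa/2,\qquad 2\lambda e\le\lambda\kappa\le\tfrac38.\tag{3}$$

Next we bound $d$ from below. Let $\|g\|_D\le\lambda$, put $\eta=\|f-g\|_\infty$, and let $\delta>0$. By 1.2, $g$ has a control $C$ with $|g|+C\le\lambda+\delta$.

Let $\sigma_1,\dots,\sigma_q$ be independent symmetric random signs. Put $A_0=\emptyset$ and $A_l=A_{l-1}\cup\{a_l\}$, where $a_l$ is the least positive integer beyond all elements of $A_{l-1}$ for which $(-1)^{a_l}=\sigma_l$ and
$$|g(A_l)-g(A_{l-1})|+C(A_l)\le C(A_{l-1})+\delta .$$
Such an integer exists because $C$ is a control. Summing over $l$, we get
$$|g(A_0)|+\sum_{l=1}^q|g(A_l)-g(A_{l-1})|\le\lambda+(q+1)\delta.\tag{4}$$

Write $z_l=z_l(A_l)$ and $w_l=(g-f)(A_l)$. Both depend only on $\sigma_1,\dots,\sigma_l$. Let $b_l=\mathbb E\operatorname{Re}(w_l\bar z_l)$, so that $|b_l|\le\eta$. Since $g(A_l)-g(A_{l-1})=z_l+w_l-w_{l-1}$,
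$$|g(A_l)-g(A_{l-1})|\ge1+\operatorname{Re}\big((w_l-w_{l-1})\bar z_l\big).$$
As $z_l=z_{l-1}\exp(i\tau\sigma_l)$, the right side has expectation $1+b_l-b_{l-1}\cos\tau$. Also $|g(A_0)|=|w_0|\ge b_0\cos\tau$. Taking expectations in (4) therefore gives
$$\lambda+(q+1)\delta\ \ge\ q+b_q+(1-\cos\tau)\sum_{l=1}^{q-1}b_l\ \ge\ q-\eta\big(1+4\kappa(q-1)\big)\ \ge\ q-2\eta .$$
Letting $\delta\to0$, we find $\eta\ge1/8$. By (3),
$$d\ge\tfrac18>\tfrac15\sqrt{3/8}\ge\tfrac15\sqrt{2\lambda e}.$$
Moreover $e>0$, by part (b).

Finally, $d(f/\lambda,1)=d/\lambda$, and $e(f/\lambda,1)=e/\lambda$ tends to $0$ as $q\to\infty$. So the functions $f/\lambda$ have the required properties. ∎

## References

[AK] S. A. Argyros and V. Kanellopoulos, *Optimal sequences of continuous functions converging to a Baire-1 function*, Math. Ann. 324 (2002).

[F1] V. Farmaki, *On Baire-1/4 functions and spreading models*, Mathematika 41 (1994).

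[F2] V. Farmaki, *Classifications of Baire-1 functions and $c_0$-spreading models*, Trans. Amer. Math. Soc. 345 (1994), 819–831.

[F3] V. Farmaki, *On Baire-1/4 functions*, Trans. Amer. Math. Soc. 348 (1996), 4023–4041.

[FL] V. Farmaki and A. Louveau, manuscript, as cited in [R2].

[GL] R. Ghomrasni and R. Łochowski, *The play operator, the truncated variation and the generalisation of the Jordan decomposition*, arXiv:1311.6405.

[HOR] R. Haydon, E. Odell and H. Rosenthal, *On certain classes of Baire-1 functions with applications to Banach space theory*, Lecture Notes in Math. 1470, Springer, 1–35; arXiv:math/9201236.

[KL] A. S. Kechris and A. Louveau, *A classification of Baire class 1 functions*, Trans. Amer. Math. Soc. 318 (1990), 209–236.

[L] R. M. Łochowski, *Riemann-Stieltjes integrals driven by irregular signals in Banach spaces and rate-independent characteristics of their irregularity*, arXiv:1602.02269.

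[R1] H. Rosenthal, *A characterization of Banach spaces containing $c_0$*, J. Amer. Math. Soc. 7 (1994), 707–748.

[R2] H. Rosenthal, *Differences of bounded semi-continuous functions, I*, arXiv:math/9406217.
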